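# Maximal graphs of arbitrary codimension over exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong and Yuan proved that a maximal hypersurface over an exterior domain in Minkowski space has a spacelike limiting tangent plane. They found its expansion at infinity and solved the exterior Dirichlet problem. We prove both of their theorems for the maximal surface system in $\mathbb R^{n,m}$, for every $n\ge2$ and every codimension $m$, with no additional hypothesis. We also describe the ends of complete immersed maximal submanifolds, and solve the Dirichlet problem on arbitrary bounded open sets.

## 1. Introduction

Let $\mathbb R^{n,m}=\{X=(x,t)\in\mathbb R^n\times\mathbb R^m\}$ with $\langle X,X\rangle=|x|^2-|t|^2$, where $n\ge2$ and $m\ge1$. An immersed $n$-manifold is *maximal* if its induced metric is positive definite and its mean curvature vanishes. A smooth map $u:\Omega\to\mathbb R^m$ is a *maximal graph* if
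$$\|Du\|<1,\qquad g^{ij}u_{ij}=0,\qquad g_{ij}=\delta_{ij}-u_i\cdot u_j. \tag{1}$$
Here $\|\cdot\|$ is the operator norm. No uniform bound $\|Du\|\le\theta<1$ is assumed.

### Previous results

Entire solutions of (1) are affine. This is due to Calabi and Cheng–Yau [CY1] for $m=1$; for general $m$ see Ishihara [I] and Jost–Xin [JX].

For $m=1$, Bartnik and Simon [BS] solved the Dirichlet problem on arbitrary bounded domains. Hong and Yuan [HY] found the asymptotics of exterior solutions and solved the exterior Dirichlet problem. The later works [H] on weakly spacelike solutions and [BCP] on prescribed mean curvature also concern $m=1$.

For $m\ge2$, the best existence result we know is the following theorem of Y. Li, which improves a small-data result of Thorpe [T].

**Li's theorem** [L, Theorem 1.1]. *Let $\Omega$ be a bounded smooth domain. Let $\phi:\partial\Omega\to\mathbb R^m$ be smooth, with $|\phi(x)-\phi(x')|<|x-x'|$ for all $x\ne x'$. Then (1) has a unique smooth solution on $\overline\Omega$ with boundary values $\phi$.*

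Gradient graphs of convex solutions of $\det D^2\varphi=1$ are maximal in $\mathbb R^{n,n}$ (see [JX]), and Caffarelli–Li [CL] found their exterior asymptotics. We know of no exterior theory for the general system. The proofs in [HY] order solutions by the scalar comparison principle, which is unavailable when $m\ge2$.

### Results

Put $\Gamma(r)=\log r$ if $n=2$, and $\Gamma(r)=r^{2-n}/(2-n)$ if $n\ge3$. We write $F=O_*(|x|^\gamma)$ if $D^kF=O(|x|^{\gamma-k})$ at infinity for all $k\ge0$. For an $m\times n$ matrix $a$ with $\|a\|<1$ and transpose $a^*$, set
$$S=(I-a^*a)^{1/2},\qquad T=(I-aa^*)^{1/2},\qquad \varrho=|Sx|=\sqrt{|x|^2-|ax|^2}.$$
The residue of an exterior solution is
$$\operatorname{Res}[u]=\frac1{|\mathbb S^{n-1}|}\int_{\partial B_R}\sqrt{\det g}\;g^{ij}u_j\nu_i\,d\sigma\in\mathbb R^m,$$
which is independent of large $R$.

**Theorem A.** *Let $A\subset\mathbb R^n$ be compact and let $u:\mathbb R^n\setminus A\to\mathbb R^m$ be a maximal graph. There are a matrix $a$ with $\|a\|<1$ and a vector $c\in\mathbb R^m$ such that, with $d=(I-aa^*)\operatorname{Res}[u]$,*
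$$u=ax+c+d\,\Gamma(\varrho)+O_*(|x|^{1-n})\qquad(n\ge3), \tag{2}$$
$$u=ax+c+d\log\varrho-d\,(d\cdot ax)\frac{\log\varrho}{\varrho^2}+O_*(|x|^{-1})\qquad(n=2). \tag{3}$$
*After a linear isometry of $\mathbb R^{n,m}$, the end is the graph of*
$$v(y)=h(y)+\frac{|q|^2q}{2(3n-4)}|y|^{4-3n}+O_*(|y|^{3-3n}), \tag{4}$$
*where $q=T^{-1}d$ and $h=T^{-1}c+q\Gamma(|y|)+O_*(|y|^{1-n})$ is harmonic for the Euclidean Laplacian.*

The main step needs neither a graph nor a proper immersion.

**Theorem B.** *Let $M$ be a connected, noncompact, complete, immersed maximal submanifold of $\mathbb R^{n,m}$ with nonempty compact boundary. Then its tangent planes lie in a compact set of spacelike planes. Outside a compact set, its projection to $\mathbb R^n$ is a finite covering of the exterior of a ball. In particular, for $n\ge3$ it has finitely many ends, each a graph as in Theorem A.*

For $n=2$ the covering can be nontrivial. An example is $\zeta\mapsto(\zeta^2,\zeta)\in\mathbb C\times\mathbb C=\mathbb R^{2,2}$ on $|\zeta|\ge1$.

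For open $\Omega\subset\mathbb R^n$, let $\mathcal L(\Omega)$ be the set of maps $u:\Omega\to\mathbb R^m$ with $|u(x)-u(x')|\le|x-x'|$ whenever $[x,x']\subset\Omega$. A nondegenerate segment on which equality holds is a *null segment* of $u$, and $u$ is affine on it. We call $u\in\mathcal L(\Omega)$ *spacelike* if it has no null segment. We write $u\sim\psi$ if $u(x)-\psi(x)\to0$ as $\operatorname{dist}(x,\partial\Omega)\to0$.

**Theorem C.** *Let $A$ be any nonempty compact set and $\Omega=\mathbb R^n\setminus A$. Let $\psi:\Omega\to\mathbb R^m$ be spacelike and bounded on bounded sets, and let $\|a\|<1$.*

1. *If $n\ge3$, then for each $c\in\mathbb R^m$ there is a unique maximal graph $u\sim\psi$ on $\Omega$ with $u=ax+c+o(1)$ at infinity.*
2. *If $n=2$, then for each $d\in\mathbb R^m$ there is a unique maximal graph $u\sim\psi$ on $\Omega$ with $u=ax+d\log\varrho+O(1)$ at infinity.*

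To reach this generality we remove the smoothness and global acausality assumptions from Li's theorem. A point is *regular* for $u\in\mathcal L(\Omega)$ if $u$ is a maximal graph near it. The other points form the relatively closed set $\operatorname{sing}u$, which contains all null segments. Call $u$ *weakly maximal* if every singular point is an interior point of some null segment. This is a local property.

**Theorem D.** *Let $\Omega$ be any bounded open set and $\psi\in\mathcal L(\Omega)$. There is a unique weakly maximal $u\sim\psi$, and $u=\psi$ on $\operatorname{sing}u$. If $\psi$ is spacelike, then $u$ is a maximal graph on all of $\Omega$.*

To our knowledge these theorems are new for $m\ge2$. For $m=1$, Theorems A and C give Theorems 1.1 and 1.2 of [HY], together with the finer expansion (4), while Theorem D is due to [BS]. The $|x|^{-1}\log|x|$ term in (3) corrects the one printed in the arXiv version of [HY], which is incompatible with the symmetry $u\mapsto-u$.

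## 2. Local estimates

On a maximal $M$, let $\nabla$ and $\Delta$ be the intrinsic operators and $II$ the second fundamental form. For normal vectors put $|\xi|^2=-\langle\xi,\xi\rangle$. We use the following standard facts [CY1, I, JX]:
$$\Delta X=0,\qquad \operatorname{Ric}(e,e)=\sum_j|II(e,e_j)|^2,\qquad \tfrac12\Delta|II|^2\ge|\nabla II|^2+\tfrac1m|II|^4. \tag{5}$$
If the closed intrinsic ball of radius $\rho$ about $p$ is compact and misses $\partial M$, then
$$|II|(p)\le C(n,m)/\rho. \tag{6}$$
This is the estimate [JX, (2.9)], obtained from (5) by maximizing $(\rho^2-\operatorname{dist}_p^2)^2|II|^2$.

For a graph we have $II_{ij}=(0,u_{ij})^\perp$ and $g^{-1}\ge I$. Hence
$$|D^2u|\le|II|,\qquad \frac1{1-\|Du\|^2}\le\operatorname{tr}g^{-1}=\sum_i|\nabla x_i|^2. \tag{7}$$
By Schauder theory applied to (1), bounds on $|II|$ and $\operatorname{tr}g^{-1}$ give interior bounds on all derivatives of $u$.

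For $Q\in\mathbb R^{n,m}$ let $f=f_Q=\frac12\langle X-Q,X-Q\rangle$. On $M$,
$$\nabla^2f=g+\langle(X-Q)^\perp,II\rangle,\qquad \Delta f=n,\qquad |\nabla f|^2=2f+|(X-Q)^\perp|^2. \tag{8}$$
The next lemma is a variant of the gradient estimates of [CY1, JX]. It will matter that $Q$ need not lie on $M$.

**Lemma 1.** *Suppose $K=\{f\le b\}\subset M$ is compact, $|b|\le L$, and $|f|\le L$ on $K$. Then on $K$*
$$(b-f)^n|\nabla f|\le C(n)L^n\Big(\sqrt L+\sup_{K\cap\partial M}|\nabla f|\Big),$$
*where the supremum over the empty set is $0$.*

*Proof.* Scale so that $L=1$. Put $s=b-f\in[0,2]$ and $w=|\nabla f|$. It suffices to show that $w\le C(n)$ at a positive interior maximum of $s^nw$.

At such a point take $e_1=\nabla f/w$. The first-order condition gives $\nabla w=\lambda e_1$, where $\lambda=f_{11}=nw^2/s$. By (8),
$$|\nabla^2f|^2\ge\lambda^2+\frac{(\lambda-n)^2}{n-1},\qquad (\lambda-1)^2\le(w^2+2)|II_{11}|^2.$$
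Bochner's formula gives
$$w^2\Delta\log w=|\nabla^2f|^2+\operatorname{Ric}(\nabla f,\nabla f)-2\lambda^2.$$
Also $nw^2\Delta\log s=-n\lambda-\lambda^2/n$, and $\operatorname{Ric}(\nabla f,\nabla f)\ge w^2|II_{11}|^2$. Therefore
$$0\ge\frac{(\lambda-n)^2}{n-1}+\frac{w^2}{w^2+2}(\lambda-1)^2-\lambda^2-n\lambda-\frac{\lambda^2}n.$$
Since $\lambda\ge nw^2/2$, the right side divided by $\lambda^2$ tends to $\frac1{n-1}-\frac1n>0$ as $w\to\infty$. Thus $w\le C(n)$. ∎

**Lemma 2.** *A maximal graph $M$ over $\{|x|\ge1\}$, smooth and satisfying (1) up to the boundary, is complete.*

*Proof.* Choose $\delta\in(0,1)$ with $\|Du\|\le1-\delta$ on $\{1\le|x|\le3\}$. Fix $x_0$ with $|x_0|=R:=1+4/\delta$. We claim that for some $\delta'>0$,
$$|u(x)-u(x_0)|\le|x-x_0|-\delta'\qquad\text{for }|x|\ge2R.$$

If $[x_0,x]$ misses $B_1$, this follows from $\sup_{B_1(x_0)}\|Du\|<1$.

Otherwise write the point of $[x_0,x]$ nearest to $0$ as $\tau\omega$, where $0\le\tau<1$ and $\omega$ is a unit vector orthogonal to the segment. The broken line $x_0\to2\omega\to x$ misses $B_1$ and has length at most $|x-x_0|+4/(R-1)$. A portion of length at least $2$ lies in $\{1\le|x|\le3\}$. So $|u(x)-u(x_0)|\le|x-x_0|+\delta-2\delta$, which proves the claim.

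With $Q=(x_0,u(x_0))$, the claim gives $2f\ge\delta'|x-x_0|$ for $|x|\ge2R$. Thus $f$ is proper and bounded below. At a point $p$ where $f$ is large, Lemma 1 with $b=L=2f(p)$ gives $|\nabla f|\le C\sqrt f$. Hence every divergent path has infinite length. ∎

The following two-point principle replaces the comparison principle. The idea comes from uniqueness proofs in pseudo-hyperbolic space [LTW, SST]. Put
$$F(X,Y)=-\langle X-Y,X-Y\rangle.$$

**Lemma 3.** *Let $M,N$ be maximal, and let $h,k$ be $C^2$ functions near interior points $X\in M$, $Y\in N$. If $\Delta_Mh(X)+\Delta_Nk(Y)>0$, then $F+h+k$ has no local maximum on $M\times N$ at $(X,Y)$.*

*Proof.* Orthogonal projection $T_YN\to T_XM$ does not decrease lengths, because the normal space of $M$ is negative definite. Its singular value decomposition gives orthonormal bases with $\langle e_i,e_i'\rangle\ge1$.

Differentiate twice along the geodesic of $M\times N$ with velocity $(e_i,e_i')$, and sum over $i$. Both mean curvatures vanish, so the result is
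$$4\sum_i(\langle e_i,e_i'\rangle-1)+\Delta_Mh+\Delta_Nk>0.\qquad∎$$

## 3. Proof of Theorem B

Let $r=\operatorname{dist}(\cdot,\partial M)$. It is proper, and (6) gives $|II|\le C/r$. Since $\operatorname{Ric}\ge0$, Laplacian comparison gives
$$\Delta r\le(n-1)/r\quad\text{on }\{r>0\}, \tag{9}$$
in both the barrier and the distributional sense.

### Step 1: $r|II|\to0$ at infinity

We combine Simons' inequality with a smooth, local form of the "volume cone implies metric cone" principle of Cheeger and Colding.

By (9), $\mu=n-\Delta(r^2/2)$ is a nonnegative measure, and $\operatorname{div}(r^{1-n}\nabla r)=-r^{-n}\mu$. Test this with $\eta(r)$, where $\eta$ rises linearly from $0$ to $1$ on $[1,2]$, equals $1$ on $[2,R]$, and then decreases to $0$. Letting $R\to\infty$ gives
$$\int_{\{r\ge2\}}r^{-n}\,d\mu\le\operatorname{vol}\{1\le r\le2\}<\infty. \tag{10}$$

Let $\Theta=\limsup_{r\to\infty}r|II|<\infty$. Choose $p_j$ with $r_j=r(p_j)\to\infty$ and $r_j|II|(p_j)\to\Theta$. Rescale by $1/r_j$. Then apply an ambient isometry taking $p_j$ to $0$ and its tangent plane to $\mathbb R^n\times\{0\}$.

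The projection to $\mathbb R^n$ is a local diffeomorphism that does not decrease lengths. So segments from $0$ of length less than $1/2$ lift to $M$, and a neighbourhood of $p_j$ is the graph of some $u_j$ over $B_{1/2}$. We have $Du_j(0)=0$, and $|D^2u_j|\le C$ by (7). On a smaller fixed ball, a subsequence converges smoothly to a maximal graph, and $r/r_j$ converges uniformly to a function $\rho$ with $\rho(0)=1$.

The rescaled measures $r_j^{-n}\mu$ tend to zero on this ball, by (10). So $\varphi=\rho^2/2$ satisfies $\Delta\varphi=n$ on the limit, and is smooth. Moreover $|\nabla\rho|=1$. Indeed, $\rho$ is $1$-Lipschitz, and from each point it decreases at unit speed along a limit of minimizing geodesics.

Thus $|\nabla\varphi|^2=2\varphi$, and Bochner's formula reads
$$n=|\nabla^2\varphi|^2+\operatorname{Ric}(\nabla\varphi,\nabla\varphi).$$
Since $|\nabla^2\varphi|^2\ge(\Delta\varphi)^2/n=n$, we obtain $\nabla^2\varphi=g$ and, by (5), $II(\nabla\varphi,\cdot)=0$. Differentiating the last identity gives
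$$(\nabla_eII)(\nabla\varphi,e')=-II(e,e').$$
By the Codazzi equation, $\nabla II$ is totally symmetric. Its components with exactly one index in the direction $\nabla\rho$ therefore give $|\nabla II|^2\ge3\Theta^2$ at $0$.

On the other hand, $\rho^2|II|^2\le\Theta^2$, with equality at $0$. Since $\Delta\rho=(n-1)/\rho$, at $0$ we have
$$\tfrac12\Delta|II|^2\le\tfrac12\Theta^2\Delta\rho^{-2}=(4-n)\Theta^2.$$
Now (5) gives $3\Theta^2\le(4-n)\Theta^2$. As $n\ge2$, it follows that $\Theta=0$.

### Step 2: the position vector

For an ambient vector $Y$ at a point of $M$, put $|Y|_*^2=|Y^\top|^2+|Y^\perp|^2$. Along a unit speed curve, the Gauss and Weingarten formulas give
$$(|Y|_*)'\le|II|\,|Y|_*+|Y'|_*.$$
Take a minimizing geodesic $\gamma(r)$ from $\partial M$ and let $Y=X-r\gamma'$. Then $Y'=-r\,II(\gamma',\gamma')$.

Given $\varepsilon\in(0,1)$, Step 1 gives $(|Y|_*)'\le\varepsilon|Y|_*/r+\varepsilon$ for $r\ge r_\varepsilon$. Hence $|Y|_*\le C_\varepsilon r^\varepsilon+\varepsilon r/(1-\varepsilon)$, uniformly in $\gamma$. So $|X^\perp|=o(r)$ and $|X^\top|=r+o(r)$. The function $z=\langle X,X\rangle$ therefore satisfies
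$$z=(1+o(1))r^2,\qquad|\nabla z|^2=(4+o(1))z,\qquad\Delta z=2n. \tag{11}$$

### Step 3: the tangent planes stay in a compact set

Let $E_i$ be the $i$-th coordinate vector of $\mathbb R^n$. Then $|\nabla x_i|^2=1+|E_i^\perp|^2$ and $\nabla^2x_i=\langle E_i^\perp,II\rangle$. So $\ell_i=\log|\nabla x_i|\ge0$ satisfies
$$|\nabla\ell_i|\le|II|. \tag{12}$$
By (7), it suffices to bound the functions $\ell_i$.

*Case $n=2$.* Since $x_i$ is harmonic, Bochner's formula shows that $\Delta\ell_i$ is the Gauss curvature, which is nonnegative. By (12) and Step 1, $\ell_i=o(\log r)$. By (9), $\log r$ is superharmonic. Apply the maximum principle to $\ell_i-\varepsilon\log r$ on $\{r\ge1\}$ and let $\varepsilon\to0$. This gives $\ell_i\le\max_{\{r=1\}}\ell_i$ there.

*Case $n\ge3$.* We use a refined Kato inequality, in the manner of Schoen–Simon–Yau and Bando–Kasue–Nakajima. For a symmetric trace-free $3$-tensor $\tau$ put
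$$\alpha_0=\tau_{111}^2,\quad\alpha_1=\sum_{j>1}\tau_{11j}^2,\quad\alpha_2=\sum_{i,j>1}\tau_{1ij}^2,\quad\alpha_3=\sum_{i,j,k>1}\tau_{ijk}^2.$$
The trace condition gives $\alpha_2\ge\alpha_0/(n-1)$ and $\alpha_3\ge\alpha_1/(n-1)$. Hence
$$|\tau|^2=\alpha_0+3\alpha_1+3\alpha_2+\alpha_3\ge(1+\tfrac2n)(\alpha_0+2\alpha_1+\alpha_2)=(1+\tfrac2n)\sum_{i,j}\tau_{1ij}^2.$$
Apply this to each normal component of $\nabla II$, with $e_1$ along $\nabla|II|$. We get $|\nabla II|^2\ge(1+\frac2n)|\nabla|II||^2$. With (5), this shows that $|II|^{(n-2)/n}$ is subharmonic where it is positive.

Let $\kappa=2(n-2)/n$, so that $0<\kappa<n-2$. By (11), for large $r$,
$$\Delta z^{-\kappa/2}=\kappa\,(\kappa+2-n+o(1))\,z^{-\kappa/2-1}<0.$$
Both $|II|^{(n-2)/n}$ and $z^{-\kappa/2}$ tend to $0$ at infinity. The maximum principle gives $|II|^{(n-2)/n}\le Cz^{-\kappa/2}$ for large $r$, and so
$$|II|\le Cr^{-2}. \tag{13}$$
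Integrating (12) along minimizing geodesics from $\partial M$ now bounds $\ell_i$.

Finally, $|x|^2\ge z$, so the projection $M\to\mathbb R^n$ is proper by (11). Take a ball containing the projection of $\partial M$. Over its exterior the projection is a proper local diffeomorphism, hence a finite covering. For $n\ge3$ this exterior is simply connected, so the covering is trivial. ∎

## 4. Proof of Theorem A

### The limiting slope

After scaling, Lemma 2 and Theorem B apply to the graph over $\{|x|\ge1\}$. Thus $\|Du\|\le\theta<1$ there, and $r$ is comparable to $|x|$ at infinity. By (6) and (7), $|D^2u|\le C/|x|$. We claim that
$$Du=a+O(|x|^{-\sigma})\quad\text{for some }\sigma\in(0,1)\text{ and some }a\text{ with }\|a\|\le\theta. \tag{14}$$

For $n\ge3$, integrate (13) along rays and spheres.

For $n=2$, differentiating (1) shows that each component $p$ of $u_1$ solves
$$\partial_1\Big(\frac{g^{11}}{g^{22}}p_1+\frac{2g^{12}}{g^{22}}p_2\Big)+\partial_2p_2=0,$$
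and similarly for $u_2$. This is a uniformly elliptic equation in divergence form, and in the plane that class is preserved by $x\mapsto x/|x|^2$. A bounded solution on a punctured disc extends across the puncture as a $W^{1,2}$ solution, by Caccioppoli's inequality with a logarithmic cutoff. It is then Hölder continuous [GT, Theorem 8.22]. This proves (14).

We may take $\sigma$ irrational. Scaled Schauder estimates give $w:=u-ax=O_*(|x|^{1-\sigma})$.

### Change of frame

As in [HY], we make the limiting plane horizontal. Using $aS=Ta$, one checks that
$$L_a(x,t)=(y,s):=\big(S^{-1}(x-a^*t),\;T^{-1}(t-ax)\big)$$
is an isometry, and that
$$Sx=y+a^*s,\qquad Tt=s+ay,\qquad t-ax=Ts. \tag{15}$$
On the graph, $y=Sx-a^*T^{-1}w(x)$. Cutting off $w$ inside a large ball makes its Lipschitz constant arbitrarily small. So $x\mapsto y$ is a bi-Lipschitz diffeomorphism between neighbourhoods of infinity. The end becomes a maximal graph $s=v(y)$ with $v=O_*(|y|^{1-\sigma})$. With $\Delta_0$ the Euclidean Laplacian, (1) becomes
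$$\Delta_0v=(\delta^{ij}-g^{ij})v_{ij}=-(v_i\cdot v_j)v_{ij}+O(|Dv|^4|D^2v|). \tag{16}$$

### The expansion

We use a standard fact: if $\gamma<1$ is not an integer and $G=O_*(|y|^{\gamma-2})$, then $\Delta_0P=G$ has a solution $P=O_*(|y|^\gamma)$ near infinity.

To construct $P$, cut off $G$ and integrate it against the Newton kernel $\Phi(y-\xi)$. If $0<\gamma<1$, subtract $\Phi(\xi)$ from the kernel. If $\gamma<2-n$, subtract its Taylor polynomial in $\xi$ of degree $\lfloor2-n-\gamma\rfloor$. In all cases the resulting kernel is absolutely integrable against $|\xi|^{\gamma-2}$. The bounds follow by scaling and interior estimates.

Suppose $Dv=O_*(|y|^{-\sigma})$ with $\sigma>0$ irrational. By (16), $v=h+O_*(|y|^{1-3\sigma})$, where $h$ is harmonic and $Dh\to0$. Spherical harmonics give
$$h=c'+q\Gamma(|y|)+l(y)|y|^{-n}+O_*(|y|^{-n}),$$
with $l$ linear. So $\sigma$ improves to $\min(3\sigma,n-1)$, and after finitely many steps $Dv=O_*(|y|^{1-n})$.

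We now apply (16) three more times, allowing $h$ to change each time.

First, $\Delta_0v=O_*(|y|^{2-3n})$. Hence $v=h+O_*(|y|^{9/2-3n})=c'+q\Gamma+O_*(|y|^{1-n})$.

Second, substituting this gives $\Delta_0v=(n-1)|q|^2q|y|^{2-3n}+O_*(|y|^{1-3n})$. Since $\Delta_0|y|^{4-3n}=2(n-1)(3n-4)|y|^{2-3n}$, we obtain (4) with remainder $O_*(|y|^{7/2-3n})$. In particular $v=c'+q\Gamma+l(y)|y|^{-n}+O_*(|y|^{-n})$.

Third, substituting again gives
$$\Delta_0v=(n-1)|q|^2q|y|^{2-3n}+l_1(y)|y|^{-3n}+O_*(|y|^{-3n}),$$
with $l_1$ linear. Since $\Delta_0(l_1|y|^{2-3n})=(3n-2)(2n-2)\,l_1|y|^{-3n}$, we obtain (4) as stated.

Put $c=Tc'$ and $d=Tq$. By (15), $u-ax=Tv(y)$ and $y=Sx-a^*v(y)$.

If $n\ge3$, then $v=O_*(1)$. So $\Gamma(|y|)=\Gamma(\varrho)+O_*(|x|^{1-n})$, which gives (2).

If $n=2$, then $v(y)=q\log\varrho+O_*(1)$ and $Sx\cdot a^*q=ax\cdot d$. So
$$\log|y|=\log\varrho-(d\cdot ax)\varrho^{-2}\log\varrho+O_*(|x|^{-1}),$$
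which gives (3).

### The residue

Since $\Delta X=0$, the integral of the outward unit conormal over a cross-section of the end is a fixed vector in $\mathbb R^{n,m}$. Its $t$-component is $|\mathbb S^{n-1}|\operatorname{Res}[u]$.

In the coordinates $(y,s)$ we have $g=I+O(|y|^{2-2n})$. Integrating over $|y|=R$ and letting $R\to\infty$ shows that this vector is $|\mathbb S^{n-1}|(0,q)$. By (15), $\operatorname{Res}[u]=T^{-1}q=T^{-2}d$. ∎

## 5. Proof of Theorem D

If $u,v\in\mathcal L(\Omega)$ and $u\sim v$, then following a segment to a nearest boundary point gives
$$|u-v|\le2\operatorname{dist}(\cdot,\partial\Omega). \tag{17}$$
On the open set $\mathcal U=\{(x,x'):[x,x']\subset\Omega\}$ write
$$F(x,x')=|u(x)-v(x')|^2-|x-x'|^2.$$
Let $\delta=\operatorname{dist}([x,x'],\partial\Omega)$. Applying (17) at the point of the segment nearest to $\partial\Omega$ gives $|u(x)-v(x')|\le|x-x'|+2\delta$. Thus
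$$F(x,x')\le4\delta\,(|x-x'|+\delta). \tag{18}$$
We will use repeatedly that $X\mapsto\langle X-Q,X-Q\rangle$ is affine along null lines.

**Lemma 4.** *Let $\Omega$ be bounded, $u$ weakly maximal, $v\in\mathcal L(\Omega)$ and $u\sim v$. Then $u=v$ on $\operatorname{sing}u$. If $v$ is also weakly maximal, then $u=v$ on $\Omega$.*

*Proof.* Suppose $F(x_1,x_1)=2\eta>0$. By (18), $E=\{F\ge\eta\}$ is a compact subset of $\mathcal U$. Let $G=F+\varepsilon(|x|^2+|x'|^2)$. For small $\varepsilon>0$, we have $F>\eta$ wherever $G\ge G(x_1,x_1)$.

If $x_1\in\operatorname{sing}u$, maximize $G$ over $E\cap\{x\in\operatorname{sing}u\}$. The maximizing $x$ is interior to a null segment, which lies in $\operatorname{sing}u$. Along this segment $G$ is strictly convex, a contradiction.

If $v$ is weakly maximal, maximize $G$ over $E$. By the same convexity, $x$ is regular for $u$ and $x'$ is regular for $v$. Since $\Delta|x|^2=2\operatorname{tr}g^{-1}>0$, this contradicts Lemma 3. ∎

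**Lemma 5.** *Let $u$ be weakly maximal near a closed ball $\overline B$, and put $f(x)=f_Q(x,u(x))$. Every $x\in B$ with $f(x)<\min_{\partial B}f$ is regular.*

*Proof.* Otherwise, for small $\varepsilon>0$, the minimum of $f-\varepsilon|x|^2$ over $\overline B\cap\operatorname{sing}u$ is attained in $B$. This function is strictly concave along a null segment through the minimum point, a contradiction. ∎

The next lemma is the key compactness statement. It is analogous to Caffarelli's localization theorem for the Monge–Ampère equation.

**Lemma 6.** *A locally uniform limit $u$ of weakly maximal maps $u_k$ is weakly maximal.*

*Proof.* Suppose $x_0$ is not interior to any null segment of $u$. We show that it is regular. Translate so that $x_0=0$ and $u(0)=0$, and take a small closed ball $\overline B$ centred at $0$. Let $\Sigma$ be the graph of $u$ over $\partial B$, and let $Z=\{X\in\Sigma:\langle X,X\rangle=0\}$.

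We claim that $0\notin\operatorname{conv}Z$. Suppose that $\sum\lambda_iX_i=0$, with $X_i\in Z$, $\lambda_i>0$ and $\sum\lambda_i=1$. Since $u$ is $1$-Lipschitz on $\overline B$,
$$\langle X_i,X_j\rangle=-\tfrac12\langle X_i-X_j,X_i-X_j\rangle\le0.$$
But $\sum\lambda_i\lambda_j\langle X_i,X_j\rangle=0$, so all these products vanish. The graph over $\overline B$ contains every null chord joining two of its points. By induction it contains $\operatorname{conv}\{X_i\}$. In particular it contains the null segment from $X_1$ to $-\lambda_1X_1/(1-\lambda_1)$, which has $0$ in its interior. This contradiction proves the claim.

Since $Z$ is compact, there is a vector $V$ with $\langle X,V\rangle<0$ on $Z$. For $Q=\varepsilon V$ with $\varepsilon>0$ small,
$$f_Q(X)-f_Q(0)=\tfrac12\langle X,X\rangle-\varepsilon\langle X,V\rangle>0\quad\text{on }\Sigma.$$
Choose $b$ and $\delta>0$ with $f_Q(0)+3\delta<b<\min_\Sigma f_Q$. Put $f_k(x)=f_Q(x,u_k(x))$ on $\overline B$.

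For large $k$, Lemma 5 shows that $\{f_k\le b\}$ is a compact subset of $B\setminus\operatorname{sing}u_k$. Lemma 1 gives $|\nabla f_k|\le C$ on $\{f_k\le b-\delta\}$, uniformly in $k$. So each point of $\{f_k\le b-2\delta\}$ is the centre of a compact intrinsic ball, of a fixed radius, in the regular part of the graph over $B$.

At these centres, (6) bounds $|II|$. The functions $x_i$ are bounded and harmonic, and $\operatorname{Ric}\ge0$. So the Cheng–Yau gradient estimate [CY2] bounds $|\nabla x_i|$ there too.

The sets $\{f_k\le b-2\delta\}$ contain a fixed neighbourhood of $0$. By (7), $u_k\to u$ smoothly near $0$, with $\|Du_k\|\le\theta<1$. Thus $0$ is regular. ∎

*Proof of Theorem D.* Lemma 4 gives uniqueness, and shows that $u=\psi$ on $\operatorname{sing}u$. So every null segment of $u$ is a null segment of $\psi$, which gives the last assertion.

It remains to prove existence. Call $\Omega$ *solvable* if a weakly maximal $u\sim\psi$ exists for every $\psi\in\mathcal L(\Omega)$.

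*Balls are solvable.* Extend $\psi$ to a $1$-Lipschitz map on $\mathbb R^n$ by nearest-point projection. Mollify at scale $1/k$ and multiply by $1-1/k$. Li's theorem gives maximal graphs with these boundary values. They are $1$-Lipschitz, so a subsequence converges uniformly, and Lemma 6 applies.

*If $\Omega_1$ and $\Omega_2$ are solvable, so is $\Omega=\Omega_1\cup\Omega_2$.* We use a fixed point form of Schwarz's alternating method. Let $\mathcal K=\{v\in\mathcal L(\Omega):v\sim\psi\}$. The maps $v-\psi$, extended by zero, are $2$-Lipschitz on $\mathbb R^n$. So $\mathcal K-\psi$ is a compact convex subset of $C_0(\Omega;\mathbb R^m)$.

For $v\in\mathcal K$, let $P_iv$ be the solution with data $v$ on $\Omega_i$, extended by $v$ outside $\Omega_i$. Splitting a segment at its first and last points outside $\Omega_i$ shows that $P_iv\in\mathcal L(\Omega)$. By (17), $P_iv\in\mathcal K$. Compactness, Lemma 6 and uniqueness show that $P_i$ is continuous.

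By Schauder's fixed point theorem, $v=P_1P_2v$ for some $v\in\mathcal K$. Put $w=P_2v$. Then $v$ is weakly maximal on $\Omega_1$, $w$ is weakly maximal on $\Omega_2$, and $v=w$ outside $\Omega_1\cap\Omega_2$. Lemma 4 on $\Omega_1\cap\Omega_2$ gives $v=w$. Hence $v$ is weakly maximal on $\Omega$.

*Every bounded open set is solvable.* Write $\Omega$ as an increasing union of sets $\Omega_k$, each a finite union of balls. By (17), the solutions $u_k$ on $\Omega_k$ satisfy $|u_k-\psi|\le2\operatorname{dist}(\cdot,\partial\Omega)$. A subsequence converges locally uniformly, and Lemma 6 finishes the proof. ∎

## 6. Proof of Theorem C

After scaling, assume $A\subset B_1$. Put $\Omega_R=\Omega\cap B_R$, and use the coordinates $(y,s)=L_a(x,t)$.

### Interpolation

Let $V$ be smooth near infinity, with $\|DV\|\le\theta<1$. Then there is a spacelike map $\Psi$ on $\Omega$ that equals $\psi$ on $\Omega\cap\overline B_2$ and equals $V$ near infinity.

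To see this, let $\psi_0$ be $\psi$ composed with the nearest-point projection onto $\overline B_2$. It is bounded and spacelike, and its local Lipschitz constant is at most $2/|x|$ for $|x|>2$. Choose a cutoff $0\le\chi\le1$ that vanishes on $B_{R_1}$, equals $1$ near infinity, and satisfies $|D\chi|\le\varepsilon/|x|$. Set $\Psi=(1-\chi)\psi_0+\chi V$. On $\{|x|\ge R_1\}$ its local Lipschitz constant is at most $\max(2/R_1,\theta)+C\varepsilon$. This is less than $1$ for large $R_1$ and small $\varepsilon$.

### Model solutions

For $q=\lambda e$ with $\lambda\ge0$ and $|e|=1$, let
$$W_q(y)=e\int_0^{|y|}\frac{\lambda\,d\tau}{\sqrt{\tau^{2n-2}+\lambda^2}}.$$
This is the radial solution used in [BS, HY], placed in $\mathbb R^n\times\mathbb Re$. It is spacelike on $\mathbb R^n$ and maximal away from its vertex $y=0$.

For $b\in\mathbb R^m$ let $N_{q,b}=\{s=b+W_q(y)\}$. The map $y\mapsto y+a^*(b+W_q(y))$ is a bi-Lipschitz homeomorphism of $\mathbb R^n$. So by (15), $N_{q,b}$ is the graph $t=V_{q,b}(x)$ of a map satisfying
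$$V_{q,b}(x)=ax+T(b+W_q(y)),\qquad DV_{q,b}\to a\ \text{ at infinity}. \tag{19}$$

### Existence

If $n\ge3$, subtract $c$ from $\psi$, so that we may assume $c=0$. If $n\ge3$, or if $n=2$ and $d=0$, let $V=ax$. Otherwise let $V=V_{q,\beta e}$, where $q=T^{-1}d=\lambda e$ and $\beta$ is chosen below.

Let $\Psi$ interpolate between $\psi$ and $V$. For large $R$, Theorem D gives a maximal graph $u_R\sim\Psi$ on $\Omega_R$.

By (17), the graphs of the $u_R$ over $\Omega\cap\overline B_2$ lie in a compact set $K$ that is independent of $R$ and $\beta$. Following a radial segment shows that every other point of these graphs differs from a point of $K$ by a spacelike or null vector. Hence
$$|s|\le|y|+C_0\quad\text{on the graph of }u_R, \tag{20}$$
with $C_0$ independent of $R$ and $\beta$. Fix $\beta>C_0$. We now derive estimates that are uniform in $R$.

*The case $V=ax$.* The components of $s=T^{-1}(u_R-ax)$ are harmonic on the graph and vanish over $\partial B_R$. So $|s|\le C_1$ by the maximum principle. For $n=2$ this is all we need.

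Let $n\ge3$. On the graph,
$$\langle\nabla y_i,\nabla y_j\rangle=\delta_{ij}+p_{ij},\qquad (p_{ij})\ge0,\qquad\operatorname{tr}(p_{ij})=|\nabla s|^2.$$
Let $H(y)=C_1^2(r_0/|y|)^{n-2}$. Take $r_0$ so large that $K\subset\{|y|<r_0\}$ and $\|D^2H\|\le2$ on $\{|y|\ge r_0\}$. Since $H$ is Euclidean harmonic,
$$\Delta(|s|^2-H)=2|\nabla s|^2-p_{ij}H_{ij}\ge0$$
on the part of the graph where $|y|>r_0$. On the boundary of this part, either $|y|=r_0$ or $s=0$. So $|s|^2\le H$ throughout it. Therefore $|u_R-ax|\le C|x|^{1-n/2}$ for large $|x|$, uniformly in $R$.

*The case $n=2$, $d\ne0$.* Let $N=N_{q,\beta e}$. Maximize $F(X,Y)+\varepsilon|x|^2$ over $X$ in the closure of the graph of $u_R$ and $Y\in N$. The maximum exists because $F\to-\infty$ as $Y\to\infty$ in $N$.

The maximizing $Y$ is not the vertex. Indeed, write $X=(y,s)$ and $y=|y|\omega$ with $|\omega|=1$. Moving $Y$ from the vertex in the direction $\omega$ changes $F$ at the rate $2(|y|+\beta-s\cdot e)$, which is positive by (20).

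By Lemma 3, the maximizing $X$ must then lie over $\partial\Omega_R$. So either $X\in K$, or $X\in N$ and $F(X,Y)\le0$. Letting $\varepsilon\to0$, we get
$$F\le C_2:=\max\big(0,\sup_{K\times N}F\big)\quad\text{on }(\operatorname{graph}u_R)\times N.$$
Choose $Y$ with the same $y$-coordinate as $X$. This gives $|s-\beta e-W_q(y)|^2\le C_2$, so $s=q\log(2+|y|)+O(1)$. By (15), $2+|y|$ is then comparable to $2+|x|$, and
$$u_R=ax+d\log(2+|x|)+O(1)\quad\text{uniformly in }R.$$

*Passing to the limit.* In each case a subsequence of $u_R$ converges locally uniformly to a map $u\sim\psi$ with the required asymptotics. It is weakly maximal by Lemma 6.

Since $u=ax+o(|x|)$, Lemma 5 with $B=B_{|x_0|/2}(x_0)$ and $Q=(x_0,u(x_0))$ shows that every sufficiently distant $x_0$ is regular. Theorem A then gives $Du\to a$. Interpolate between $\psi$ and $u$ to get a spacelike map $\Psi'$. For large $R$ we have $u\sim\Psi'$ on $\Omega_R$. By Theorem D, $u$ has no singular points.

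### Uniqueness

Let $u,v$ be two solutions, so that $u-v$ is bounded. By Theorem D they agree on the bounded components of $\Omega$. We may therefore replace $\Omega$ by its unbounded component. Define $F$ on $\mathcal U$ as in Section 5. Suppose $F(x_1,x_1)=2\eta>0$, and let $E=\{F\ge\eta\}$.

Since $Dv\to a$ and $v$ is bounded on bounded sets, there are $\theta<1$ and $R_0$ such that
$$|v(x)-v(x')|\le\theta|x-x'|\quad\text{whenever }\max(|x|,|x'|)\ge R_0.$$
For such a pair in $E$ it follows that
$$|x-x'|\le\frac{|u(x)-v(x)|}{1-\theta},\qquad\eta\le F(x,x')\le\frac{|u(x)-v(x)|^2}{1-\theta^2}. \tag{21}$$
Thus $F$ and $|x-x'|$ are bounded on $E$. By (18), the segments $[x,x']$ with $(x,x')\in E$ stay at distance at least some $\delta_0>0$ from $A$. So $E$ is closed in $\mathbb R^{2n}$.

If $n\ge3$, then $u-v\to0$, and $E$ is compact by (21). For small $\varepsilon>0$, the function $F+\varepsilon|x|^2$ has a local maximum in $\{F>\eta\}$. This contradicts Lemma 3.

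If $n=2$, choose a closed smooth region $\Omega'\subset\Omega$ whose interior contains $\{x\in\Omega:\operatorname{dist}(x,A)\ge\delta_0\}$. Its boundary is compact, and nonempty because $A\ne\emptyset$. The graph of $u$ over $\Omega'$ is complete. Let $r$ be the intrinsic distance to its boundary, and put $h(r)=\log r-1/r$.

On $E$, the function $h(r(x))$ is bounded below and proper. So for small $\varepsilon>0$, $F-\varepsilon h(r(x))$ attains its maximum over $E$ at a point where $F>\eta$. This is a local maximum in $\mathcal U$.

By (9), at that point $r$ has smooth upper support functions $\tilde r$ with $|\nabla\tilde r|=1$ and $\Delta\tilde r\le1/r+\varepsilon'$, for any $\varepsilon'>0$. Since $h$ is increasing, $F-\varepsilon h(\tilde r)$ also has a local maximum there. But $h''+h'/r=-r^{-3}$, so $\Delta h(\tilde r)<0$ for small $\varepsilon'$. This again contradicts Lemma 3. ∎

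As an application, Ecker's classification [E] of entire maximal hypersurfaces with one singular point extends to all codimensions.

**Corollary.** *Every maximal graph $u:\mathbb R^n\setminus\{0\}\to\mathbb R^m$ is congruent to the graph of some $W_q$. In particular, it lies in an affine subspace of signature $(n,1)$.*

*Proof.* The map $u$ is $1$-Lipschitz, so it extends to $0$, and we may assume $u(0)=0$. Let $a,c,d$ be given by Theorem A.

If $n=2$, take $q=T^{-1}d$. If $n\ge3$, choose $q$ with $TW_q(\infty)=c$. This is possible because $W_{\lambda e}(\infty)=C_n\lambda^{1/(n-1)}e$ with $C_n>0$.

By (19), $V_{q,0}$ has the same data at infinity as $u$. Its vertex is at the origin. Uniqueness in Theorem C, with $A=\{0\}$ and $\psi=u$, gives $u=V_{q,0}$. ∎
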